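\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainthm}{Theorem}
\newtheorem*{thmA}{Theorem 1.1}
\newtheorem*{propA}{Proposition 1.2}
\newtheorem*{lemA}{Lemma 2.1}
\newtheorem*{lemB}{Lemma 2.2}
\newtheorem*{lemC}{Lemma 2.3}

\newcommand{\R}{\mathbb R}
\newcommand{\Sch}{\mathcal S}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}

\title[Velocity bounds for a massless particle]
{A Short Proof of the Velocity Bounds\\ for a Massless Particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Soffer's maximal and minimal velocity bounds for
$H=|p|+V$ on $L^2(\R^3)$. Both come from one computation, which shows that
every state in the continuous subspace concentrates at $|x|/|t|=1$. The tools
are Duhamel's formula, Hardy's inequality and the RAGE theorem. No condition at
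zero energy is needed, and it is enough that $V$ and $x\cdot\nabla V$ vanish at
infinity.
\end{abstract}

\maketitle

\section*{Section 0. Introduction}

Write $F(\cdots)$ for the characteristic function of the region indicated. A
solution $\psi(t)$ of a Schr\"odinger equation on $\R^3$ satisfies a maximal
velocity bound with speed $R$ if
\[
\Big\|F\Big(\frac{|x|}{|t|}>R\Big)\psi(t)\Big\|_{L^2}\to0
\qquad\text{as } |t|\to\infty .
\]
It satisfies a minimal velocity bound with speed $\theta$ if the same is true
for the region $|x|/|t|<\theta$. Smooth cutoffs supported in these regions are
dominated by the sharp ones, so we use only the latter.

Such bounds are classical for non-relativistic particles; see \cite{HSS} and
its references. Exponential light cone bounds hold for a massive relativistic
particle \cite{SW,BFG}, whose symbol is analytic. For photons see
\cite{BFSig}. The massless symbol $|\xi|$ is singular at the origin, and this
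obstructs the usual commutator expansions. Soffer \cite{Sof} dealt with the
singularity by decomposing the energy dyadically, constructing propagation
observables on each shell, and summing over the shells. Recently Ishida and
Merz \cite{IM} proved maximal velocity estimates for $|p|^\alpha$ with Hardy
potentials, at sufficiently large speeds; for $\alpha=1$ they need dimension
at least five. For short-range potentials one can also reduce the problem to
the free motion, after first proving asymptotic completeness, for which see
\cite{Kit,ZHZ}.

The argument below uses no frequency decomposition, commutator expansion,
Mourre estimate, limiting absorption principle or wave operator.

We consider
\[
i\partial_t\psi=H\psi,\qquad \psi(0)=\psi_0,\qquad
H=|p|+V(x),\qquad p=-i\nabla, \tag{0.1}
\]
on $L^2(\R^3)$, under a single assumption:
\begin{itemize}
\item[(V)] $V\in C^1(\R^3)$ is real, and $V$ and $x\cdot\nabla V$ tend to zero
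as $|x|\to\infty$.
\end{itemize}
Then $H$ is self-adjoint on $H^1(\R^3)$. Let $E_I(H)$ be its spectral
projection for an interval $I$, and let $P_c$ be the projection onto its
continuous subspace, the orthogonal complement of all eigenvectors.

\begin{mainthm}
Assume {\rm(V)}. Let $I$ be a compact interval, $\sigma>0$, and
$0<\theta<1<R$. If $\psi_0=E_I(H)\psi_0$ and $\jx^\sigma\psi_0\in L^2$, then
the solution of {\rm(0.1)} satisfies, as $|t|\to\infty$,
\begin{align}
\Big\|F\Big(\frac{|x|}{|t|}>R\Big)\psi(t)\Big\|_{L^2}
 &=o(1)\,\|\jx^\sigma\psi_0\|_{L^2}, \tag{0.2}\\
\Big\|F\Big(\frac{|x|}{|t|}<\theta\Big)P_c\psi(t)\Big\|_{L^2}
 &=o(1)\,\|\jx^\sigma\psi_0\|_{L^2}. \tag{0.3}
\end{align}
The factors $o(1)$ do not depend on $\psi_0$. Moreover, both left sides tend
to zero for every $\psi_0\in L^2$.
\end{mainthm}

The main theorem of \cite{Sof} is the case $\sigma=1+\varepsilon$. There $V$,
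$x\cdot\nabla V$ and $\jx\Delta V$ are assumed to be regular and to decay
faster than $|x|^{-2}$, and zero is assumed to be neither an eigenvalue nor a
resonance. The projection $P_c$ is not displayed in that statement, but the
minimal bound is false without it when $H$ has bound states; see Section 4.
Section 4 of \cite{Sof} also states a time-integrated inequality. That is a
separate result, and we do not treat it.

Here is the idea. Put $X=x/t$ and $v=p/|p|$. The velocity $v$ has length one,
so asymptotically
\[
\|X\psi\|\le\|\psi\|=\|v\psi\| .
\]
On the continuous subspace, scaling and the RAGE theorem give
$X\cdot p\approx H$. We apply this not to $\psi$ but to a solution $\phi$ with
$H\phi=\psi$. Since $p\phi=v|p|\phi$, the result is
\[
X\cdot v\psi\approx\psi .
\]
So the Cauchy--Schwarz inequality for $X\psi$ and $v\psi$ is asymptotically an
equality. This forces $X\psi\approx v\psi$, and then
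$|X|^2\psi\approx X\cdot v\psi\approx\psi$. All that we need to know about low
energies is that the range of $H$ is dense in the continuous subspace.

The closest earlier argument is Enss's method of asymptotic observables
\cite{En}. It integrates the Heisenberg equation of the dilation generator,
removes the potential terms by the RAGE theorem, and compares $x/t$ with the
velocity in mean square. We borrow this scheme. Thaller and Enss \cite{TE}
carried it over to the Dirac equation, and Kitada \cite{Kit} applied Enss's
methods to fractional powers of the Laplacian. Ballistic bounds such as (1.1)
below are standard; compare \cite{RaS}. Identity (1.7) is modelled on the
formula that expresses $(t^2-|x|^2)\partial_t$ through scaling and boosts in
the vector field method \cite{Kl}. What we add is the use of $|v|=1$ together
with the substitution $\psi=H\phi$, which reduces both bounds to the two
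identities (1.6) and (1.7).

\section*{Section 1. Propagation Estimates}

Throughout, $\|\cdot\|$ is the $L^2$ norm of a scalar or $\mathbb C^3$-valued
function, scalar operators act on vectors componentwise, and $\Sch$ is the
Schwartz space. The aim of this section is the following statement.

\begin{thmA}
Assume {\rm(V)}. For every $g\in\Ran P_c$ and every $\delta>0$,
\[
\lim_{|t|\to\infty}
\Big\|F\Big(\Big|\frac{|x|}{|t|}-1\Big|>\delta\Big)e^{-itH}g\Big\|=0 .
\]
\end{thmA}

Set
\[
v=\frac{p}{|p|},\qquad W=V+x\cdot\nabla V,\qquad
\eta(f)=\|W\|_\infty\,\|(1-P_c)f\| .
\]
By Plancherel's theorem, $\|vg\|=\|g\|$ for scalar $g$. We use four elementary
inequalities, proved in Section 2. For $t>0$, $\jx g\in L^2$ and $f\in\Sch$,
\begin{gather}
\|x\,e^{-itH}g\|\le\|xg\|+t\|g\|, \tag{1.1}\\
\|(x\cdot p-tH)e^{-itH}f\|
 \le\|x\cdot pf\|+\int_0^t\|We^{-isH}f\|\,ds, \tag{1.2}\\
\|x\cdot vg\|\le5\|xg\|, \tag{1.3}\\
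\limsup_{t\to\infty}\frac1t\int_0^t\|We^{-isH}f\|\,ds\le\eta(f). \tag{1.4}
\end{gather}

\begin{propA}
For every $f\in\Sch$,
\[
\limsup_{t\to\infty}\Big\|\Big(\frac{|x|}{t}-1\Big)e^{-itH}Hf\Big\|
\le\eta(f)+\big(2\eta(f)\|Hf\|\big)^{1/2}.
\]
\end{propA}

\begin{proof}
For $t\ge1$ put
\[
X=\frac xt,\qquad \phi=e^{-itH}f,\qquad \psi=H\phi,\qquad
h=X\cdot v\psi-\psi .
\]
We first show that
\[
\limsup_{t\to\infty}\|X\psi\|\le\|Hf\|,\qquad
\limsup_{t\to\infty}\|h\|\le\eta(f). \tag{1.5}
\]
We have $\jx Hf\in L^2$, because $|\xi|\hat f\in H^1$ and $V$ is bounded. So
the first bound is (1.1) with $g=Hf$. For the second, $vH=p+vV$ gives
\[
t\,h=(x\cdot p-tH)\phi+x\cdot v(V\phi),
\]
and therefore, by (1.2) and (1.3),
\[
\|h\|\le\frac{\|x\cdot pf\|}{t}
+\frac1t\int_0^t\|We^{-isH}f\|\,ds+5\|VX\phi\| .
\]
The middle term is controlled by (1.4). The last term tends to zero, since for
every $L>0$
\[
\|VX\phi\|\le\frac Lt\,\|V\|_\infty\|f\|+\|X\phi\|\sup_{|x|>L}|V(x)|,
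\]
and $\|X\phi\|$ is bounded by (1.1). This proves (1.5).

Now expand a square. Since $\|v\psi\|=\|\psi\|$ and
$\langle X\psi,v\psi\rangle=\langle\psi,\psi+h\rangle$,
\[
\|X\psi-v\psi\|^2=\|X\psi\|^2-\|\psi\|^2-2\re\langle\psi,h\rangle . \tag{1.6}
\]
As $\|\psi\|=\|Hf\|$, the upper limit of (1.6) is at most $2\eta(f)\|Hf\|$, by
(1.5). Finally, the definition of $h$ gives the pointwise identity
\[
(|X|^2-1)\psi=X\cdot(X\psi-v\psi)+h . \tag{1.7}
\]
Dividing by $|X|+1$, we obtain
\[
\|(|X|-1)\psi\|\le\|X\psi-v\psi\|+\|h\|,
\]
and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Complex conjugation commutes with $H$ and $P_c$ and reverses time, so it is
enough to let $t\to+\infty$. For $g\in L^2$ put
\[
N(g)=\limsup_{t\to\infty}
\Big\|F\Big(\Big|\frac{|x|}{t}-1\Big|>\delta\Big)e^{-itH}g\Big\| .
\]
Then $|N(g)-N(g')|\le\|g-g'\|$. By Proposition 1.2,
\[
\delta\,N(Hf)\le\eta(f)+\big(2\eta(f)\|Hf\|\big)^{1/2} \tag{1.8}
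\]
for $f\in\Sch$. Both sides are continuous in the $H^1$ norm of $f$, so (1.8)
holds for all $f\in H^1=D(H)$.

Let $g\in\Ran P_c$ and $f_n=H^{-1}F(|H|>1/n)g$. Then
$f_n\in D(H)\cap\Ran P_c$, so $\eta(f_n)=0$ and $N(Hf_n)=0$. Since $g$ is
orthogonal to $\ker H$, we have $Hf_n\to g$. Hence $N(g)=0$.
\end{proof}

\section*{Section 2. Auxiliary Identities and Inequalities}

It remains to prove (1.1)--(1.4). The first two are integrated forms of
$i[H,x]=v$ and $i[H,x\cdot p]=H-W$. We derive them by difference quotients,
which settles the domain questions.

\begin{lemA}
If $\jx g\in L^2$ and $f\in\Sch$, then, as identities in $L^2$,
\begin{align}
x\,e^{-itH}g
 &=e^{-itH}xg+\int_0^te^{-i(t-s)H}\,v\,e^{-isH}g\,ds, \tag{2.1}\\
(x\cdot p-tH)e^{-itH}f
 &=e^{-itH}x\cdot pf-\int_0^te^{-i(t-s)H}\,We^{-isH}f\,ds. \tag{2.2}
\end{align}
In particular, {\rm(1.1)} and {\rm(1.2)} hold.
\end{lemA}

\begin{proof}
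If $B$ is bounded and self-adjoint and $w(t)=e^{-it(H+B)}w(0)$, Duhamel's
formula reads
\[
w(t)=e^{-itH}w(0)-i\int_0^te^{-i(t-s)H}Bw(s)\,ds . \tag{2.3}
\]

The function $w_a(t)=e^{iax_j}e^{-itH}g$ satisfies (2.3) with
\[
B_a=|p-ae_j|-|p|,
\]
where $e_j$ is the $j$th unit vector. The Fourier multiplier $B_a/a$ is
bounded by $1$, and its symbol tends to $-\xi_j/|\xi|$ for $\xi\neq0$ as
$a\to0$. So $B_a/a\to-v_j$ strongly. Also $w_a(s)\to w_0(s)$ in $L^2$ for each
$s$. By (2.3) and dominated convergence, $(w_a(t)-w_0(t))/(ia)$ converges in
$L^2$ to the $j$th component of the right side of (2.1). Its pointwise limit
is $x_je^{-itH}g$. This proves (2.1).

Next let $\phi(t)=e^{-itH}f$, so that
$\phi\in C^1(\R;L^2)\cap C(\R;H^1)$. Because $|p|$ is homogeneous of degree
one, $w_\lambda(t,x)=\phi(\lambda t,\lambda x)$ satisfies (2.3) with
\[
B_\lambda=\lambda V(\lambda x)-V(x)=\int_1^\lambda W(\mu x)\,d\mu .
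\]
The function $B_\lambda/(\lambda-1)$ is bounded by $\|W\|_\infty$ and tends to
$W$ pointwise as $\lambda\to1$, hence strongly as an operator. Also
$w_\lambda(s)\to\phi(s)$ in $L^2$, with norms bounded uniformly in $s$, and
$(w_\lambda(0)-f)/(\lambda-1)\to ix\cdot pf$ in $L^2$. By (2.3) and dominated
convergence, $(w_\lambda(t)-\phi(t))/(i(\lambda-1))$ converges in $L^2$ to the
right side of (2.2). Its limit as a distribution in $x$ is
$-i(t\partial_t+x\cdot\nabla)\phi=(x\cdot p-tH)\phi$. This proves (2.2).

Taking norms, and using $\|ve^{-isH}g\|=\|g\|$, gives (1.1) and (1.2).
\end{proof}

\begin{lemB}
If $\jx g\in L^2$, then $x\cdot vg\in L^2$ and {\rm(1.3)} holds.
\end{lemB}

\begin{proof}
By density we may take $g\in\Sch$. The Fourier transform of $x\cdot vg$ is
\[
i\,\nabla\cdot\Big(\frac{\xi}{|\xi|}\,\hat g\Big)
=i\,\frac{\xi}{|\xi|}\cdot\nabla\hat g+\frac{2i}{|\xi|}\,\hat g .
\]
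Hardy's inequality in $\R^3$ states that
$\||\xi|^{-1}\hat g\|\le2\|\nabla\hat g\|$, and $\|\nabla\hat g\|=\|xg\|$.
\end{proof}

We recall the RAGE theorem \cite[Theorem XI.115]{RS}. If $H$ is self-adjoint,
$C$ is bounded and $C(H+i)^{-1}$ is compact, then
\[
\lim_{t\to\infty}\frac1t\int_0^t\|Ce^{-isH}P_cf\|^2\,ds=0
\qquad\text{for every } f. \tag{2.4}
\]

\begin{lemC}
If $U$ is a bounded function that tends to zero at infinity, then
$U(H+i)^{-1}$ is compact. Moreover, {\rm(1.4)} holds.
\end{lemC}

\begin{proof}
The resolvent maps $L^2$ boundedly into $H^1$, and multiplication by $U$ is
compact from $H^1$ to $L^2$ by Rellich's theorem. Thus (2.4) applies with
$C=W$. Now use
\[
\|We^{-isH}f\|\le\|We^{-isH}P_cf\|+\eta(f)
\]
and the Cauchy--Schwarz inequality in $s$.
\end{proof}

\section*{Section 3. Maximal Velocity Bound}

Let $R>1$ and $T_t=F(|x|>R|t|)\,e^{-itH}$. If $g\in\Ran P_c$, then $T_tg\to0$
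as $|t|\to\infty$, by Theorem 1.1 with $\delta=R-1$. If $g$ is an eigenvector
of $H$, then
\[
\|T_tg\|=\|F(|x|>R|t|)g\|\to0 .
\]
These two kinds of vectors span a dense subspace, and $\|T_t\|\le1$. Hence
$T_t\to0$ strongly on $L^2$.

The operator $K=E_I(H)\jx^{-\sigma}$ is compact by Lemma 2.3, since
\[
K^*=\jx^{-\sigma}(H+i)^{-1}\,(H+i)E_I(H).
\]
A bounded family that tends to zero strongly does so uniformly on compact
sets, so $T_tK\to0$ in operator norm. For $\psi_0$ as in the Theorem we have
$\psi_0=K\jx^\sigma\psi_0$, and therefore
\[
\|T_t\psi_0\|\le\|T_tK\|\,\|\jx^\sigma\psi_0\| .
\]
This is (0.2). \qed

\section*{Section 4. Minimal Velocity Bound}

Let $0<\theta<1$ and $S_t=F(|x|<\theta|t|)\,e^{-itH}P_c$. By Theorem 1.1 with
$\delta=1-\theta$, $S_t\to0$ strongly on $L^2$. As in Section 3, it follows
that $\|S_tK\|\to0$, and
\[
\|S_t\psi_0\|\le\|S_tK\|\,\|\jx^\sigma\psi_0\| .
\]
This is (0.3), and the proof of the Theorem is complete. \qed

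\medskip
If $\psi_0\in\Ran P_c$, then (0.3) is a bound on $\psi(t)$ itself. Bound
states have to be excluded, because an eigenvector $g$ satisfies
$\|F(|x|<\theta|t|)e^{-itH}g\|\to\|g\|$.

\end{document}
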